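\documentclass[aps,a4paper,nofootinbib,pra]{revtex4}
\usepackage{amsmath,amsthm,amssymb,bbm}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\avr}[1]{\langle#1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Super-activation for Gaussian channels requires phase sensitivity, but no squeezing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lercher, Giedke and Wolf showed that two passive Gaussian channels cannot super-activate each other, provided that each is antidegradable or has positive partial transpose (PPT). We remove this proviso: gauge covariant Gaussian channels admit no super-activation of the quantum capacity at all. We then determine all Gaussian channels that an antidegradable partner can activate. A Gaussian channel on any number of modes is either antidegradable, or it has positive quantum capacity together with every pure-loss channel of non-zero transmissivity. It follows that arbitrarily weak squeezing suffices for super-activation, and so do beam splitters coupled to a phase sensitive mixture of coherent states. We also prove that all PPT Gaussian channels have zero private capacity, so that these examples super-activate the private capacity as well.
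\end{abstract}

\maketitle

\section{Introduction}

The capacity of a noisy channel is the largest rate at which it can carry information reliably. A classical channel of zero capacity is useless in every context. For quantum channels this is not so. Smith and Yard found two channels of zero quantum capacity which have positive quantum capacity when used in parallel \cite{SY08}, an effect called \emph{super-activation}.

Smith, Smolin and Yard exhibited the effect for bosonic Gaussian channels, the usual models of optical links \cite{SSY11}. They paired a fiber of $50\%$ loss with a two-mode channel involving squeezing of the order of $10$\,dB. They suspected that linear optics would not be enough, and they asked whether a PPT Gaussian channel can have positive private capacity. Further examples, with thermal attenuators as partners, were given in \cite{LL18,LTAL19}.

Lercher, Giedke and Wolf proved a conditional form of the conjecture \cite{LGW13}. They showed that a gauge covariant (i.e., phase insensitive) Gaussian channel which is PPT is entanglement-breaking. For passive channels this excludes the \emph{standard} construction, which pairs a PPT channel with an antidegradable one. Their work leaves three questions.
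\begin{enumerate}
\item Can passive channels of some other zero-capacity type super-activate each other? In finite dimensions such further types are now known to exist \cite{ZW26a,Wu26}.
\item How much squeezing is necessary?
\item What happens for a passive coupling to an environment that is unsqueezed, but not phase invariant?
\end{enumerate}

This paper answers all three. Our starting point is the recent theorem that a \emph{single-mode} Gaussian channel has positive quantum capacity unless it is antidegradable. We use it in the form proven by Ahmed \emph{et al.} \cite{Ahmed26}, who also point to earlier proofs; see also \cite{Mele26}. A short argument then answers the first question in the negative. For several modes the single-mode statement is false, as the PPT channel of \cite{SSY11} shows. Our central result is that it becomes true for \emph{all} Gaussian channels once a lossy fiber, however long, is placed next to the channel. Super-activation by a fiber is thereby reduced to a matrix inequality. With this criterion we show that any positive amount of squeezing suffices, and that in the setting of the third question none is needed.

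As in \cite{SSY11,LGW13}, all restrictions concern the channels, while encoders and decoders are arbitrary. We first collect the tools, then prove the general statements, and finally give the examples. A central limit argument is deferred to the appendix.

\section{Prerequisites}

\subparagraph{Channels and capacities:}
Hilbert spaces are separable. For a channel $\Phi$ we denote the Heisenberg picture by $\Phi^*$, a complementary channel by $\Phi^c$, and the quantum and private capacities, without energy constraint, by $Q(\Phi)\leq P(\Phi)$. The coherent information is a lower bound on $Q$ \cite{Dev05}. A channel is \emph{antidegradable} if $\Phi=\mathcal D\circ\Phi^c$ for some channel $\mathcal D$, or equivalently if it has a symmetric extension. Such channels have $P=Q=0$. Their class is closed under tensor products and under pre- and post-processing.

We say that $\Phi$ \emph{simulates} $\Phi'$ if $\Phi'$ arises from some $\Phi^{\otimes k}$ by pre- and post-processing. In that case $Q(\Phi')>0$ implies $Q(\Phi)>0$. Moreover, $Q(\Phi)>0$ holds iff $\Phi$ simulates a qubit channel with entanglement fidelity above $0.99$, because such a qubit channel has positive coherent information. This condition involves finitely many uses, so positivity of $Q$ is an open property:
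\begin{equation}\label{open}
\|\Phi_j(\rho)-\Phi(\rho)\|_1\to0\ \text{ for all }\rho,\quad Q(\Phi)>0
\quad\Longrightarrow\quad Q(\Phi_j)>0\ \text{ for large }j.
\end{equation}

\subparagraph{Gaussian channels:}
The quadratures $R=(Q_1,P_1,Q_2,P_2,\dots)^T$ obey $[R_k,R_l]=i\sigma_{kl}$. Here $\sigma$ is a direct sum of blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, of a size given by the context. A centered state with covariance matrix $\Gamma$ has $2\avr{RR^T}=\Gamma+i\sigma$, and the vacuum has $\Gamma=\1$. Transposition $\theta$ acts on phase space as $\Theta=\operatorname{diag}(1,-1,1,-1,\dots)$.

Up to an irrelevant displacement, a Gaussian channel $T$ from $m$ to $n$ modes is given by real matrices $X$ and $Y=Y^T$. It maps $\Gamma\mapsto X\Gamma X^T+Y$, and on Weyl operators $W(\xi)=e^{i\xi^TR}$ it acts as $T^*(W(\xi))=e^{-\xi^TY\xi/4}\,W(X^T\xi)$. With $\tau:=X\sigma X^T$, complete positivity and the PPT property read
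\begin{align}
Y+i(\sigma-\tau)&\geq0,\label{CP}\\
Y-i(\sigma+\tau)&\geq0,\label{PPT}
\end{align}
respectively. Every Gaussian channel has a Gaussian unitary dilation with ancillas in the vacuum, and hence a Gaussian complement $(X_c,Y_c)$ \cite{CEGH08}.

The channel is \emph{gauge covariant} if $X\sigma=\sigma X$ and $Y\sigma=\sigma Y$. This class contains the \emph{passive} channels of \cite{LGW13}, which couple the system by beam splitters and phase shifters to a Gibbs state of a number conserving quadratic Hamiltonian. It also contains phase insensitive amplifiers.

The pure-loss channel $L_\eta$ is the single-mode channel with $X=\sqrt\eta\,\1$ and $Y=(1-\eta)\1$. It is antidegradable for $\eta\leq1/2$. By encoding into one photon spread over $d$ modes, $L_\eta$ simulates the $d$-dimensional erasure channel with success probability $\eta$, for every $d$.

\subparagraph{Two known results:}
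Lami, Khatri, Adesso and Wilde \cite{LKAW19} showed that a Gaussian channel is antidegradable iff there is a real symmetric matrix $\Delta$ with
\begin{equation}\label{AD}
\Delta\geq i\sigma,\qquad 2Y-\Delta\geq i(\sigma-2\tau).
\end{equation}
Adding the complex conjugate of the first inequality to the second gives the necessary condition
\begin{equation}\label{nec}
Y\pm i\tau\geq0,
\end{equation}
where the two signs are equivalent. For one output mode \eqref{nec} is also sufficient \cite{LKAW19}. The second result is the following.

\begin{theorem}[{\cite[Theorem 5]{Ahmed26}}]\label{single}
A single-mode Gaussian channel that is not antidegradable has positive quantum capacity.
\end{theorem}

\section{Main results}

We begin with the unconditional version of the result of \cite{LGW13}.

\begin{proposition}[No super-activation without phase sensitivity]\label{gauge}
For a gauge covariant Gaussian channel $T$ the following are equivalent: (a) $Q(T)=0$, (b) $Y\geq XX^T$, (c) $T$ is antidegradable. Consequently, if $T_1,\dots,T_k$ are gauge covariant Gaussian channels of zero quantum capacity, then $T_1\otimes\dots\otimes T_k$ has zero quantum and private capacity.
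\end{proposition}

\begin{proof}
The matrix $D:=XX^T$ commutes with $\sigma$, and $\tau=D\sigma$.

(a)$\Rightarrow$(b). Suppose that $y:=u^TYu<\kappa:=u^TDu$ for a real unit vector $u$. Let $V$ be the matrix with rows $u^T$ and $u^T\sigma$. Then $V\sigma V^T=\sigma$, $VYV^T=y\1$ and $VDV^T=\kappa\1$. Thus $V$ selects one output mode, and $VX/\sqrt\kappa$ selects one input mode. Put the other input modes in the vacuum and discard the other output modes. This leaves the single-mode channel $(\sqrt\kappa\,\1,y\1)$, which violates \eqref{nec}. Theorem \ref{single} gives $Q(T)>0$.

(b)$\Rightarrow$(c). The eigenspaces $i\sigma=\pm1$ are invariant under $Y$ and $D$. We take $\Delta=\1$ in \eqref{AD}. On $i\sigma=-1$ the second inequality becomes $Y\geq D$, which is (b). On $i\sigma=+1$ it becomes $Y\geq\1-D$, which is the complex conjugate of \eqref{CP} restricted to that space.

The implication (c)$\Rightarrow$(a) and the last claim follow from the general properties of antidegradable channels.
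\end{proof}

We now drop all symmetry assumptions.

\begin{theorem}[Activation by a lossy fiber]\label{main}
For a Gaussian channel $T$ with any finite numbers of input and output modes the following are equivalent:
\begin{enumerate}
\item[(i)] $T$ is antidegradable, i.e., \eqref{AD} has a solution.
\item[(ii)] $P(T\otimes S)=0$ for every antidegradable channel $S$.
\item[(iii)] $Q(T\otimes L_\eta)=0$ for some $\eta>0$.
\end{enumerate}
In particular, every Gaussian channel of zero quantum capacity that is not antidegradable is super-activated by $L_\eta$ for all $0<\eta\leq1/2$.
\end{theorem}

The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are immediate. For the remaining one, selecting a mode as above cannot work. Indeed, both PPT and antidegradable channels satisfy \eqref{nec}, and this condition survives tensor products and Gaussian pre- and post-processing. We therefore extract a single mode in a non-Gaussian way.

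\begin{lemma}\label{schwarz}
Let $\Phi$ be any channel with $Q(\Phi)=0$. Then every bounded operator $O$ on the output space satisfies
\begin{equation}\label{JS}
\Phi^*(O)^\dagger\,\Phi^*(O)\leq\tfrac12\,\Phi^*(O^\dagger O+OO^\dagger).
\end{equation}
\end{lemma}

The proof, given in the appendix, shows that a channel violating \eqref{JS} approximately simulates a channel to which Theorem \ref{single} applies. The idea of obtaining a Gaussian channel from many uses of a qubit channel on Dicke states is due to Ahmed \emph{et al.} \cite{Ahmed26}. We extend it to arbitrary channels.

The next step turns \eqref{JS} into a statement about estimation. Let $U:A\to BE$ be a Stinespring isometry of $\Phi$, let $\psi$ be a unit vector on $A$ and a further system $C$, and put $\Psi=(U\otimes\1)\psi$. We regard the Hilbert space of $BEC$ as a \emph{real} Hilbert space with scalar product $(v,w):=\re\avr{v|w}$. For a subsystem $S$ define the real subspace
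\begin{equation}
\cV_S:=\overline{\{O\Psi\,:\,O\text{ bounded and self-adjoint on }S\}},
\end{equation}
and let $\Pi_S$ be the orthogonal projection onto it.

\begin{lemma}\label{estimation}
If $Q(\Phi\otimes L_{1/2})=0$, then $\|\Pi_Bg\|\leq\|\Pi_Eg\|$ for all $g\in\cV_C$.
\end{lemma}

In words, the environment estimates every observable of $C$ with a mean square error no larger than that of the receiver. Related comparisons of a channel with its complement, in terms of variances and Fisher informations, appear in \cite{ZW26a,Hirche26,SSC26}. Sending a purifying system through an erasure channel is the idea of \cite{SY08}.

\begin{proof}
By continuity we may assume $g=O_C\Psi$ with $O_C$ bounded and self-adjoint. We first show that
\begin{equation}\label{residual}
z:=g-\Pi_Eg\in i\cV_{BC},
\end{equation}
which is a standard fact of modular theory \cite{RvD77}. The spaces $\cV_E$ and $i\cV_{BC}$ are orthogonal, since a product of commuting observables has a real expectation value. Write $\Psi=\sum_js_j\ket j_{BC}\ket j_E$ and complete the Schmidt vectors to bases, with $s_j=0$ for the added vectors. Suppose $v=\sum v_{jk}\ket j\ket k$ is orthogonal to both spaces. Then $\tr_{BC}(\ket v\bra\Psi+\ket\Psi\bra v)=0$ and $\tr_E(\ket v\bra\Psi-\ket\Psi\bra v)=0$, that is,
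\[
s_jv_{jk}+s_k\overline{v_{kj}}=0,\qquad s_kv_{jk}-s_j\overline{v_{kj}}=0.
\]
(We may pad the spaces so that both bases have the same index set.) Hence $(s_j^2+s_k^2)v_{jk}=0$. As $g$ only has components with $s_k>0$, it is orthogonal to $v$. Thus $g\in\cV_E\oplus i\cV_{BC}$, which is \eqref{residual}.

Let $\Xi$ be the tensor product of $\Phi$ with the erasure channel on $C$ of success probability $1/2$. Truncating $C$ shows that $\Xi$ is a pointwise limit of channels simulated by $\Phi\otimes L_{1/2}$. So $Q(\Xi)=0$ by \eqref{open}. The output space of $\Xi$ is the direct sum of the spaces of $BC$ and $B$. On it consider $O=(O_C+iO_{BC})\oplus O_B$, with $O_{BC}$ and $O_B$ bounded and self-adjoint. Then
\begin{align*}
\re\avr{O_C\psi|\,\Xi^*(O)\psi}&=\tfrac12\left[\|g\|^2+(g,iO_{BC}\Psi)+(g,O_B\Psi)\right],\\
\tfrac12\avr{\psi|\,\Xi^*(O^\dagger O+OO^\dagger)\psi}&=\tfrac12\left[\|g\|^2+\|O_{BC}\Psi\|^2+\|O_B\Psi\|^2\right].
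\end{align*}
By \eqref{residual} we can let $iO_{BC}\Psi\to z$ and $O_B\Psi\to\Pi_Bg$. Since $\|z\|^2=\|g\|^2-\|\Pi_Eg\|^2$, both lines converge to
\[
t:=\|g\|^2+\tfrac12\left(\|\Pi_Bg\|^2-\|\Pi_Eg\|^2\right).
\]
Lemma \ref{schwarz} and the Cauchy--Schwarz inequality give $t^2\leq\|g\|^2\,t$. Hence $t\leq\|g\|^2$, as claimed.
\end{proof}

For a Gaussian channel, the environment's estimators can be assembled into a physical degrading map. This is the core of the argument.

\begin{lemma}\label{rigid}
A Gaussian channel $T$ with $Q(T\otimes L_{1/2})=0$ is antidegradable.
\end{lemma}

\begin{proof}
Let $T$ have $n$ output modes. Lemma \ref{estimation} applies to $\Phi=T\otimes L_{1/2}^{\otimes n}$, because $T\otimes L_{1/2}$ simulates $\Phi\otimes L_{1/2}$.

\emph{Step 1: the input state.} Feed each input mode of $T$ with half of a two-mode squeezed vacuum of local covariance matrix $\nu\1$, where $\nu>1$. Call the other halves $C$. The Gaussian dilation of $T$ produces a pure Gaussian state $\Psi_1$ on $BEC$ with
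\begin{align*}
H_B&:=2\avr{R^B(R^B)^T}=\nu XX^T+Y+i\sigma, & 2\avr{R^B(R^C)^T}&=Xc,\\
H_E&:=2\avr{R^E(R^E)^T}=\nu X_cX_c^T+Y_c+i\sigma, & 2\avr{R^E(R^C)^T}&=X_c\,c,
\end{align*}
where $c=\sqrt{\nu^2-1}\,\Theta$ is invertible.

Let $\Omega$ be any positive definite Hermitian $2n\times2n$ matrix with invertible imaginary part. By Williamson's theorem, $\Omega=N(\bigoplus_j\nu_j\1_2+i\sigma)N^T$ with $N$ real and invertible and all $\nu_j>1$. Feed the $j$th copy of $L_{1/2}$ with half of a two-mode squeezed vacuum of local covariance matrix $(2\nu_j-1)\1$, and call the other halves $C'$. The beam splitters produce a pure Gaussian state $\Psi_2$ on $B'E'C'$. With a suitable phase convention it is symmetric under $B'\leftrightarrow E'$. The observables $h=NR^{B'}$ and $h'=NR^{E'}$ then satisfy
\[
2\avr{hh^T}=2\avr{h'h'^T}=\Omega,\qquad 2\avr{h(R^{C'})^T}=2\avr{h'(R^{C'})^T}=:c',
\]
and $c'$ is real and invertible since all $\nu_j>1$.

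With $\Psi=\Psi_1\otimes\Psi_2$ and real matrices $K,\Lambda$ define
\[
b=2\sum_jR^B_jh_j\Psi,\qquad e_K=2\sum_j(KR^E)_jh'_j\Psi,\qquad g_\Lambda=2\sum_{k,l}\Lambda_{kl}R^C_kR^{C'}_l\Psi .
\]
These vectors lie in $\cV_{BB'}$, $\cV_{EE'}$ and $\cV_{CC'}$, respectively. To see this, cut off the quadratic observables at a large photon number of the subsystem and use that $\Psi$ has finite photon number moments of all orders. Since $\Psi$ is a product vector,
\begin{equation}\label{gram}
\begin{aligned}
\|b\|^2&=\tr[H_B\Omega^T], &\qquad (g_\Lambda,b)&=\tr[Xc\Lambda c'^T],\\
\|e_K\|^2&=\tr[KH_EK^T\Omega^T], & (g_\Lambda,e_K)&=\tr[KX_c\,c\Lambda c'^T].
\end{aligned}
\end{equation}

\emph{Step 2: the best estimator of the environment is bilinear.} We claim that $\Pi_{EE'}g_\Lambda$ is of the form $e_K$. The vectors $e_K$ make up the real span of the vectors $\ell\ell'\Psi$, where $\ell$ and $\ell'$ are real linear combinations of the quadratures of $E$ and $E'$. Let $v$ be the difference between $g_\Lambda$ and its projection onto this finite-dimensional space. It is a sum of terms $uu'\Psi$, with $u$ and $u'$ linear in the quadratures of $BEC$ and $B'E'C'$, respectively. In a centered Gaussian state,
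\[
\avr{e^{i\ell}u}=i\avr{\ell u}\,e^{-\avr{\ell^2}/2},\qquad \avr{u\,e^{i\ell}}=i\avr{u\ell}\,e^{-\avr{\ell^2}/2}.
\]
Applying this to both tensor factors gives
\[
\bra\Psi e^{i\ell}e^{i\ell'}\ket v+\bra v e^{i\ell}e^{i\ell'}\ket\Psi=-2\,e^{-\avr{\ell^2+\ell'^2}/2}\,(\ell\ell'\Psi,v)=0.
\]
So the reduction of $\ket v\bra\Psi+\ket\Psi\bra v$ to $EE'$ is a trace-class operator with vanishing characteristic function, and it is zero. This means $v\perp\cV_{EE'}$ and proves the claim.

\emph{Step 3: a matrix $K$ for each $\Omega$.} By Lemma \ref{estimation},
\[
|(g_\Lambda,b)|\leq\|\Pi_{BB'}g_\Lambda\|\,\|b\|\leq\|\Pi_{EE'}g_\Lambda\|\,\|b\|.
\]
Hence $\Pi_{EE'}g_\Lambda\mapsto(g_\Lambda,b)$ is a well-defined linear functional of norm at most $\|b\|$. By Step 2 it is represented by some $e_K$. Thus $\|e_K\|\leq\|b\|$ and $(g_\Lambda,e_K)=(g_\Lambda,b)$ for all $\Lambda$. By \eqref{gram} and the invertibility of $c$ and $c'$,
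\begin{equation}\label{eachOmega}
KX_c=X,\qquad \tr[KH_EK^T\Omega^T]\leq\tr[H_B\Omega^T].
\end{equation}

\emph{Step 4: one matrix $K$ for all $\Omega$.} Consider the set of Hermitian matrices
\[
\mathcal C=\{H\,:\,H\geq KH_EK^T\text{ for some real }K\text{ with }KX_c=X\}.
\]
It is non-empty by Step 3 and convex because $H_E\geq0$. It is closed because $\re H_E>0$, so that a bound on $\tr H$ is a bound on $K$. Suppose that $H_B\notin\mathcal C$. Then there are a Hermitian $\Omega$ and $\epsilon>0$ with
\[
\tr[H_B\Omega^T]+\epsilon\leq\tr[H\Omega^T]\qquad\text{for all }H\in\mathcal C.
\]
We have $\Omega\geq0$, since $\mathcal C$ is stable under adding positive matrices. Add to $\Omega$ a positive definite matrix which makes the imaginary part invertible and raises $\tr[H_B\Omega^T]$ by less than $\epsilon$. The right-hand side cannot decrease, as $H\geq0$. The new $\Omega$ contradicts \eqref{eachOmega}.

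Hence $H_B\in\mathcal C$, and there is a real $K$ with $KX_c=X$ and
\[
0\leq H_B-KH_EK^T=Y-KY_cK^T+i(\sigma-K\sigma K^T).
\]
By \eqref{CP}, the pair $(K,\,Y-KY_cK^T)$ defines a Gaussian channel. Applied after $T^c$ it gives $T$.
\end{proof}

It remains to see that the transmissivity of the fiber plays no role.

\begin{lemma}\label{anyeta}
If $T$ is Gaussian and $Q(T\otimes L_{1/2})>0$, then $Q(T\otimes L_\eta)>0$ for all $\eta\in(0,1]$.
\end{lemma}

\begin{proof}
Let $h_2$ be the binary entropy. Choose first $k$ large and then $\epsilon>0$ small, so that $\delta:=(1-\eta)^k+\epsilon<1/2$ and
\begin{equation}\label{choice}
h_2(\delta)<\eta\,[1-\log_2(1+k\epsilon)].
\end{equation}
For large $l$, the channel $(T\otimes L_{1/2})^{\otimes l}$ transmits a qubit arbitrarily well with an isometric encoder \cite{BKN00}. The environment is then almost independent of the qubit \cite{KSW08}. So there are two pure inputs $\phi_0,\phi_1$ which the receiver identifies with error probability below $\epsilon$, and whose environment states have trace distance $\frac12\|\cdot\|_1$ below $\epsilon$. By continuity we may assume that they have bounded photon number.

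Write $B,E$ for the output and environment of $T^{\otimes l}$, and $F,F'$ for those of $L_{1/2}^{\otimes l}$. The systems $F$ and $F'$ are finite-dimensional, and the states are symmetric under $F\leftrightarrow F'$. Hence the two states are $\epsilon$-close not only on $EF'$ but also on $EF$.

Now the sender draws a uniform bit $x$, prepares $k$ copies of $\phi_x$, and applies the balanced beam splitters herself. She sends the inputs of $T$ as before. Each of the $k$ systems $F$ goes through its own erasure channel. All $k$ systems $F'$ go \emph{together} through one further erasure channel. Every erasure channel has success probability $\eta$, so the total channel is simulated by $T\otimes L_\eta$.

If at least one $F$ arrives, the receiver finds $x$ with error probability below $\epsilon$. Fano's inequality gives $S(x|\text{receiver})\leq h_2(\delta)$. With probability $\eta$ the environment obtains none of the systems $F'$. In this flagged event it holds at most $k$ copies of $EF$, and it guesses $x$ with probability at most $(1+k\epsilon)/2$. The conditional entropy of a classical bit is non-negative and bounded below by the min-entropy. Therefore $S(x|\text{environment})\geq\eta[1-\log_2(1+k\epsilon)]$.

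For each $x$ the input is pure, so that receiver and environment have the same, finite, entropy. The coherent information of the average input thus equals $S(x|\text{environment})-S(x|\text{receiver})$. It is positive by \eqref{choice}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{anyeta}, (iii) implies $Q(T\otimes L_{1/2})=0$. Lemma \ref{rigid} then gives (i).
\end{proof}

In \cite{SY08} super-activation was derived from the private capacity of the PPT channel. For Gaussian channels this is never the mechanism. The next result answers the question of \cite{SSY11}, and it does not depend on Theorem \ref{single}.

\begin{proposition}\label{private}
For every PPT Gaussian channel $T$ there is a channel $\mathcal D$ with $\theta\circ T=\mathcal D\circ T^c$. In particular, $P(T)=0$.
\end{proposition}

\begin{proof}
By \eqref{CP}, \eqref{PPT} and their complex conjugates, the matrices $M_\pm:=Y+i(\pm\sigma-\tau)$ satisfy $0\leq M_\pm\leq2Y$. In particular they are supported on the range of $Y$, on which we take $Y^{-1}$. Put $J:=\frac12M_+Y^{-1}M_-$. Then $\im J=\frac12[(\sigma-\tau)+(-\sigma-\tau)]=-\tau$, and
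\[
M:=\begin{pmatrix}M_+&J\\J^\dagger&M_-\end{pmatrix}
=\frac12\begin{pmatrix}M_+\\M_-\end{pmatrix}Y^{-1}\begin{pmatrix}M_+&M_-\end{pmatrix}
+\bigoplus_\pm\left(M_\pm-\tfrac12M_\pm Y^{-1}M_\pm\right)\geq0 .
\]
The last summands are positive because $t-t^2/2\geq0$ on $[0,2]$. With $\tilde\Theta=\1\oplus\Theta$ define
\[
\tilde X=\tilde\Theta\begin{pmatrix}X\\X\end{pmatrix},\qquad\tilde Y=\tilde\Theta(\re M)\tilde\Theta .
\]
Since $\Theta\sigma\Theta=-\sigma$, we have $\tilde Y+i(\sigma-\tilde X\sigma\tilde X^T)=\tilde\Theta M\tilde\Theta\geq0$. So $(\tilde X,\tilde Y)$ is a channel with two outputs, and its marginals are $T$ and $\theta\circ T$. The second output belongs to the environment of the first, which provides $\mathcal D$.

For any number of uses, the environment can therefore prepare the transpose of the receiver's state. By measuring the transpose of the receiver's POVM it decodes every message exactly as well as he does. Hence $P(T)=0$.
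\end{proof}

Degradability up to transposition was introduced in \cite{BDHM10}. It underlies the recent finite-dimensional examples of super-activation of the private capacity \cite{ZW26b,GHE26}. By Proposition \ref{private} and $P\geq Q$, every standard super-activation of Gaussian channels is also one of the private capacity. This includes the original pair of \cite{SSY11}.

\section{Weak squeezing and unsqueezed environments}

By Theorem \ref{main}, an example of super-activation requires only a PPT channel for which \eqref{AD} has no solution. We start from the orthogonal matrix $X_0$ used in \cite{SSY11}:
\[
X_0=\begin{pmatrix}-1&0&0&0\\0&0&0&1\\0&0&1&0\\0&1&0&0\end{pmatrix},\qquad
\tau_0:=X_0\sigma X_0^T=\begin{pmatrix}0&0&0&-1\\0&0&-1&0\\0&1&0&0\\1&0&0&0\end{pmatrix}.
\]
One has $\tau_0^2=-\1$ and $\sigma\tau_0=-\tau_0\sigma$. So for real $t$ the matrix $i(\sigma+t\tau_0)$ has the eigenvalues $\pm\sqrt{1+t^2}$, each twice. If a real symmetric matrix dominates $i(\sigma+t\tau_0)$, it also dominates the negative of it, and its trace is at least $4\sqrt{1+t^2}$. We apply this to both inequalities in \eqref{AD} and compare with \eqref{CP} and \eqref{PPT}. The result is that $(\sqrt s\,X_0,\,y\1)$ is a PPT channel which is not antidegradable whenever
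\begin{equation}\label{window}
\sqrt{1+s^2}\;\leq\;y\;<\;\tfrac12\left(1+\sqrt{1+4s^2}\right).
\end{equation}
Squaring shows that this interval is non-empty for every $s>0$. The example of \cite{SSY11} is $s=1$, $y=\sqrt2$.

\begin{proposition}[Arbitrarily weak squeezing suffices]\label{weak}
For every $r>0$ there is a two-mode Gaussian channel $T$ with $P(T)=Q(T)=0$ and $Q(T\otimes L_\eta)>0$ for all $\eta>0$, which is built from two vacuum ancillas, a passive interferometer and two two-mode squeezers of squeezing parameter $r$.
\end{proposition}

\begin{proof}
Choose $s>0$ and $y=\sqrt{1+s^2}$ such that $s+y=\cosh2r$, and let $T=(\sqrt s\,X_0,\,y\1)$. The claims about capacities follow from \eqref{window}, Theorem \ref{main} and Proposition \ref{private}.

The matrix $(\sigma-s\tau_0)/y$ is antisymmetric and orthogonal, and thus orthogonally equivalent to $\sigma$. So there is a real $4\times4$ matrix $Z$ with $ZZ^T=y\1$ and $Z\sigma Z^T=\sigma-s\tau_0$. The $4\times8$ matrix
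\begin{equation}\label{V}
V=\begin{pmatrix}\sqrt s\,X_0&Z\end{pmatrix}\qquad\text{satisfies}\qquad V\sigma V^T=\sigma,\quad VV^T=(s+y)\1 .
\end{equation}
It expresses the output quadratures of $T$ in terms of the input and two vacuum modes. Put $V_\pm=\frac12(V\pm\sigma V\sigma^T)$. Then $\sigma V_\pm=\pm V_\pm\sigma$, and \eqref{V} gives
\[
V_+V_+^T=\cosh^2\!r\;\1,\qquad V_-V_-^T=\sinh^2\!r\;\1,\qquad V_+V_-^T=0.
\]
Therefore
\[
V=\begin{pmatrix}\cosh r\;\1&\ \sinh r\;\Theta\end{pmatrix}\begin{pmatrix}V_+/\cosh r\\\Theta V_-/\sinh r\end{pmatrix}.
\]
The right factor is orthogonal and commutes with $\sigma$, so it is a passive interferometer. The left factor describes two two-mode squeezers whose idler modes are discarded.
\end{proof}

Squeezing can even be removed from the channel altogether. Instead of discarding two modes after a squeezing operation, we cover the corresponding directions in phase space with strong classical noise. Take $V$ from \eqref{V} with $s=1$ and $y=\sqrt2$, and let $\Pi=\1-V^TV/(1+\sqrt2)$ be the projection onto its kernel. Set
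\begin{equation}\label{classical}
D=\tfrac9{10}\1_4\oplus0_4,\qquad\Gamma_E=\1+100\,(\1-D)^{-1/2}\,\Pi\,(\1-D)^{-1/2}.
\end{equation}
Since $\Gamma_E\geq\1$, the Gaussian state with this covariance matrix is a mixture of coherent states. We couple four system modes to it by four beam splitters of transmissivities $\frac9{10},\frac9{10},0,0$. This gives the channel with $X=D^{1/2}$ and $Y=\1-D+100\,\Pi$.

\begin{proposition}[Super-activation without squeezing]\label{linear}
The channel $T$ determined by \eqref{classical} has $P(T)=Q(T)=0$, and $Q(T\otimes L_\eta)>0$ for all $\eta>0$.
\end{proposition}

\begin{proof}
Condition \eqref{PPT} reads $H+100\,\Pi\geq0$, where $H=\1-D-i\sigma(\1+D)$ has norm $2$. We have
\[
VHV^T=\left(\sqrt2+\tfrac1{10}\right)\1-i\left(\sigma+\tfrac9{10}\tau_0\right).
\]
On the range of $V^T$ the quadratic form of $H$ is thus bounded below by $(\sqrt2+0.1-\sqrt{1.81})/(1+\sqrt2)>1/20$. For complex vectors $u\in\operatorname{ran}V^T$ and $w\in\ker V$ we get
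\[
(u+w)^\dagger(H+100\,\Pi)(u+w)\geq\tfrac1{20}\|u\|^2-4\|u\|\|w\|+98\|w\|^2\geq0 .
\]
So $T$ is PPT, and $P(T)=Q(T)=0$ by Proposition \ref{private}.

Now put the last two input modes in the vacuum and apply the Gaussian channel $(V,0)$ to the output. As $V\Pi=0$, the result is $(\sqrt s\,X_0,\,y\1)$ with $s=0.9$ and $y=\sqrt2+0.1$. These values satisfy \eqref{window}, because $2y<3.03$ and $1+\sqrt{4.24}>3.05$. Hence $T$ is not antidegradable, and Theorem \ref{main} applies.
\end{proof}

\section{Discussion}

The conjecture of \cite{SSY11} has two natural readings, and they have opposite answers. For linear optics in a phase invariant environment, Proposition \ref{gauge} proves it with no assumption on why the individual capacities vanish. If the environment is only required to be unsqueezed, Proposition \ref{linear} refutes it. What Gaussian super-activation needs is that one of the channels breaks gauge symmetry. Classical noise can do this, and so can arbitrarily weak squeezing.

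Theorem \ref{main} also shows that the antidegradable Gaussian channels form a maximal family: no further Gaussian channel can be added to them without creating quantum capacity. By \eqref{open}, for fixed $T$ and $\eta$ the activation persists if the fiber has a sufficiently small positive temperature.

Two matters remain open. Our codes are non-Gaussian and the proofs give no useful rates, so we do not know how the joint capacity scales with the squeezing or with the loss. We also do not know whether a phase sensitive Gaussian channel can have zero quantum capacity while being neither PPT nor antidegradable. If such a channel exists, Theorem \ref{main} shows that it can be super-activated.

\section{Appendix}

We prove Lemma \ref{schwarz}. Suppose that \eqref{JS} fails on a unit vector $\psi$. We have to show that $Q(\Phi)>0$.

\subparagraph{The limiting channel:}
Write $\avr{\,\cdot\,}=\bra\psi\Phi^*(\cdot)\ket\psi$. Replacing $O$ by $O-\avr O$ lowers the expectation values of both sides of \eqref{JS} by $|\avr O|^2$, so we may assume $\avr O=0$. Then $\Phi^*(O)\psi$ is a positive multiple of a unit vector $\chi\perp\psi$. Let $O=O_1+iO_2$ with $O_j$ self-adjoint, and define
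\[
x_j=\bra\chi\Phi^*(O_j)\ket\psi,\qquad H_{jk}=2\avr{O_jO_k},\qquad G_{jk}=2\,\overline{x_j}\,x_k .
\]
The Schwarz inequality for $\Phi^*$ gives $H\geq G$. The violation of \eqref{JS} says that $v^\dagger Gv>v^\dagger(\re H)v$ for $v=(1,i)^T$. So $\re H\not\geq G$, and in particular $\im H\neq0$. An invertible real linear change of $(O_1,O_2)$ acts on $H$ and $G$ by congruence. We use it to arrange $\im H=\sigma$.

For one mode with annihilation operator $a$, define a real $2\times2$ matrix $X$ by $(XR)_j=x_ja^\dagger+\overline{x_j}\,a$. Vacuum expectation values show that $G=XX^T+i\tau$. With $Y:=\re H-XX^T$ we obtain
\[
Y+i(\sigma-\tau)=H-G\geq0,\qquad Y-i\tau=\re H-G\not\geq0 .
\]
Thus $(X,Y)$ defines a single-mode Gaussian channel $T_0$ that violates \eqref{nec}. By Theorem \ref{single}, $Q(T_0)>0$.

\subparagraph{Convergence of Weyl operators:}
The following is a version of the non-commutative central limit theorem \cite{GVV89}. Let $\ket{D_k}$ be the normalized symmetric vector with $k$ factors $\chi$ and $N-k$ factors $\psi$. Put $\xi\cdot O=\xi_1O_1+\xi_2O_2$ and $W_N(\xi)=(e^{i\xi\cdot O/\sqrt N})^{\otimes N}$. We claim that for all $\xi^1,\dots,\xi^t\in\mathbb R^2$ and all Fock states $\ket k,\ket l$,
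\begin{equation}\label{CLT}
\lim_{N\to\infty}\bra{D_k}(\Phi^{\otimes N})^*\big(W_N(\xi^1)\cdots W_N(\xi^t)\big)\ket{D_l}=\bra kT_0^*\big(W(\xi^1)\cdots W(\xi^t)\big)\ket l .
\end{equation}
The operator on the left is $A_N^{\otimes N}$ with $A_N=\Phi^*(\prod_pe^{i\xi^p\cdot O/\sqrt N})$. Put
\[
\xi=\sum_p\xi^p,\qquad q=\tfrac14\sum_p(\xi^p)^TH\xi^p+\tfrac12\sum_{p<p'}(\xi^p)^TH\xi^{p'},\qquad u_z=\psi+\frac{z\,\chi}{\sqrt N}.
\]
Since the $O_j$ are bounded and $\avr{O_j}=0$, Taylor expansion gives
\[
\bra{u_{\bar w}}A_N\ket{u_z}=1+\frac{f(w,z)}N+\mathcal O(N^{-3/2}),\qquad f(w,z)=-q+iw\,\xi\cdot x+iz\,\xi\cdot\bar x+wz,
\]
locally uniformly in $w,z\in\mathbb C$. So the $N$th power converges locally uniformly to $e^{f(w,z)}$.

The operator on the right of \eqref{CLT} is a multiple of $e^{i\xi^TXR}$. Its vacuum expectation value is $e^{-q}$, because $T_0(\ket0\bra0)$ is the centered Gaussian state with $2\avr{RR^T}=H$. It therefore equals $e^{-q}e^{i(\xi\cdot x)a^\dagger}e^{i(\xi\cdot\bar x)a}$. Its matrix element between $\bra0e^{wa}$ and $e^{za^\dagger}\ket0$ is again $e^{f(w,z)}$. Now $u_z^{\otimes N}=\sum_kz^k[\binom Nk N^{-k}]^{1/2}\ket{D_k}$ and $\binom NkN^{-k}\to1/k!$. Comparing Taylor coefficients in $w$ and $z$ proves \eqref{CLT}.

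\subparagraph{Encoder and decoder:}
Fix $d$ and let $\pi_d$ project onto the first $d$ Fock states. Define the cutoff channel $\mathcal C_d(\rho)=\pi_d\rho\pi_d+\tr[(\1-\pi_d)\rho]\ket0\bra0$. For $N\geq d$ the encoder $\mathcal E_N$ applies $\mathcal C_d$ and then the isometry $\ket k\mapsto\ket{D_k}$.

For $k<d$ write $\ket0\bra k=\int f_k(\xi)W(\xi)\,d^2\xi$ with a Schwartz function $f_k$. On the $N$ output systems define
\[
E_k=\int f_k(\xi)W_N(\xi)\,d^2\xi,\qquad S=\sum_{k<d}E_k^\dagger E_k,\qquad F_k=E_k\,\varphi(S),
\]
where $\varphi(t)=\max\{1,t\}^{-1/2}$. Then $\sum_kF_k^\dagger F_k\leq\1$, so
\[
\mathcal D_N(\rho)=\sum_{k,l<d}\tr[F_k\rho F_l^\dagger]\,\ket k\bra l+\tr\Big[\rho\Big(\1-\sum_{k<d}F_k^\dagger F_k\Big)\Big]\ket0\bra0
\]
is a channel.

By dominated convergence, \eqref{CLT} extends to all polynomials in the $E_k$ and $E_k^\dagger$, with $E_k$ replaced by $\ket0\bra k$ on the right-hand side. The norms $\|E_k\|\leq\|f_k\|_{L^1}$ are bounded uniformly in $N$. Approximating $\varphi$ uniformly by polynomials therefore extends the convergence to $F_l^\dagger F_k$. On the right-hand side $S$ becomes $\pi_d$, and $\varphi(\pi_d)=\1$, so that $F_l^\dagger F_k$ becomes $\ket l\bra k$. Hence, pointwise in trace norm,
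\[
\lim_{N\to\infty}\mathcal D_N\circ\Phi^{\otimes N}\circ\mathcal E_N=\mathcal C_d\circ T_0\circ\mathcal C_d,\qquad\lim_{d\to\infty}\mathcal C_d\circ T_0\circ\mathcal C_d=T_0 .
\]
Applying \eqref{open} first to $d$ and then to $N$ shows that $\Phi$ simulates a channel of positive quantum capacity. Thus $Q(\Phi)>0$. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{SY08} G.~Smith and J.~Yard, Science \textbf{321}, 1812 (2008).
\bibitem{SSY11} G.~Smith, J.~A.~Smolin and J.~Yard, Nature Photonics \textbf{5}, 624 (2011); arXiv:1102.4580.
\bibitem{LL18} Y.~Lim and S.~Lee, \emph{Activation of quantum capacity of Gaussian channels}, arXiv:1803.04230.
\bibitem{LTAL19} Y.~Lim, R.~Takagi, G.~Adesso and S.~Lee, Phys. Rev. A \textbf{99}, 032337 (2019).
\bibitem{LGW13} D.~Lercher, G.~Giedke and M.~M.~Wolf, \emph{Standard super-activation for Gaussian channels requires squeezing}, New J. Phys. \textbf{15}, 123003 (2013); arXiv:1209.5574.
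\bibitem{ZW26a} C.~Zhu and X.~Wang, \emph{Quantum incapacity from observable shadows}, arXiv:2607.24693.
\bibitem{Wu26} Z.~Wu, \emph{A generalized PPT criterion for zero quantum capacity}, arXiv:2612.32229.
\bibitem{Ahmed26} R.~G.~Ahmed, S.~Bhalerao, S.~Lee, F.~Leditzky, D.~Leung, L.~Schaeffer and G.~Smith, \emph{Quantum capacity of qubit channels in Gaussian-land}, arXiv:2612.35474.
\bibitem{Mele26} F.~A.~Mele, G.~Catalano, M.~Fanizza, V.~Giovannetti and L.~Lami, \emph{Bosonic quantum communication beyond the thermal threshold}, arXiv:2607.27449.
\bibitem{Dev05} I.~Devetak, IEEE Trans. Inf. Theory \textbf{51}, 44 (2005).
\bibitem{CEGH08} F.~Caruso, J.~Eisert, V.~Giovannetti and A.~S.~Holevo, New J. Phys. \textbf{10}, 083030 (2008).
\bibitem{LKAW19} L.~Lami, S.~Khatri, G.~Adesso and M.~M.~Wilde, Phys. Rev. Lett. \textbf{123}, 050501 (2019); arXiv:1904.02692.
\bibitem{Hirche26} C.~Hirche, \emph{Quantum estimation, channel orders, and private capacity}, arXiv:2610.03706.
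\bibitem{SSC26} \emph{Symmetric-side channels, Fisher informations and dimensionality}, arXiv:2612.21041.
\bibitem{RvD77} M.~A.~Rieffel and A.~van Daele, Pacific J. Math. \textbf{69}, 187 (1977).
\bibitem{BKN00} H.~Barnum, E.~Knill and M.~A.~Nielsen, IEEE Trans. Inf. Theory \textbf{46}, 1317 (2000).
\bibitem{KSW08} D.~Kretschmann, D.~Schlingemann and R.~F.~Werner, IEEE Trans. Inf. Theory \textbf{54}, 1708 (2008).
\bibitem{BDHM10} K.~Br\'adler, N.~Dutil, P.~Hayden and A.~Muhammad, J. Math. Phys. \textbf{51}, 072201 (2010).
\bibitem{ZW26b} C.~Zhu and X.~Wang, \emph{Private communication via zero-private-capacity quantum channels}, arXiv:2609.10520.
\bibitem{GHE26} Uthirakalyani G, P.~Halder and D.~Elkouss, \emph{Private communication from Pauli channels with no privacy}, arXiv:2609.20133.
\bibitem{GVV89} D.~Goderis, A.~Verbeure and P.~Vets, Probab. Theory Relat. Fields \textbf{82}, 527 (1989).
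\end{thebibliography}

\end{document}
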